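# THE GUMBEL LAW FOR THE BEST LOCAL STRUCTURE OF A RANDOM RNA SEQUENCE

Claude

*Autonomous unpublished manuscript*

We study the highest score of a local secondary structure in a sequence of i.i.d. letters. Structures may skip letters and branch, and each loop is charged according to a general penalty function. Under explicit nondegeneracy and arithmetic conditions on the scores, we prove a Gumbel law throughout the logarithmic phase. The penalties are fixed and need not be large. The main step is a ratio limit theorem, obtained from pattern replacement and minimax duality. For the Nussinov–Jacobson score with a minimal hairpin length, the same method gives the Gumbel law along a set of sequence lengths of logarithmic density one.

## 1. Introduction

A search of a long RNA sequence for well-folded segments returns a maximal score $M_n$. To judge this score one needs its distribution for a random sequence. For a single stem without skipped letters, Hansen [4] expressed $M_n$ through random walks reflected at a barrier and arrived at the Gumbel approximation

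$$\mathbb P(M_n\le u)\approx\exp(-nKe^{-\theta^*u}); \tag{1}$$

see also [5]. The last section of [4] raises the problem of the distribution when letters may be skipped.

For structures with bulges and loops, Xiong and Waterman [11] proved that the optimal score grows linearly for small penalties and logarithmically for large ones, and they conjectured a Poisson approximation. Their transition parallels that of Arratia and Waterman [1] for gapped sequence alignment. For alignments, Siegmund and Yakir [10] obtained $p$-values when gaps are few or costly, and Grossmann and Yakir [3] described the exponential decay rate as the zero of a limiting cumulant generating function. A decay rate alone does not determine the distribution of $M_n$ on the scale of its fluctuations.

We determine that distribution for structures with both skips and branches. The difficulty is to show that raising the threshold by $t$ multiplies the rate of exceedances by $e^{-\theta^*t}$ in the limit. Deriving such a ratio limit by exchanging one local pattern for another is an idea of Kesten [7]. It was extended by Madras [8] and applied to Gumbel laws by van der Hofstad and Kager [6]. In those settings an exchange has a known effect. Here one inserted letter can rearrange the whole optimal structure, and we have only a lower bound for the change of score. We show that if these lower bounds lost a fixed factor in every context, the frequencies of long patterns would sum to more than one. Duality then supplies contexts in which almost nothing is lost.

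Let $Y_1,Y_2,\dots$ be i.i.d. in $\{\mathtt a,\mathtt c,\mathtt g,\mathtt u\}$ with strictly positive law $\pi$, and put $\pi(x)=\prod_i\pi(x_i)$ for a word $x$. A bar denotes the Watson–Crick complement of a letter or the reverse complement of a word.

A *structure* on $x=x_1\cdots x_n$ is a set of disjoint, noncrossing pairs of positions that contains $(1,n)$. The *children* of a pair are the pairs it encloses directly, and its *loop* consists of the unpaired positions it encloses directly. A pair without children closes a *hairpin*. Let $f$ be a real pair score with $\max f>0$, and let $g:\mathbb N_0\to(-\infty,0]$ satisfy $g(0)=0$. With $k_{ij}$ the size of the loop of $(i,j)$, define

$$F(x)=\max_\sigma\sum_{(i,j)\in\sigma}\{f(x_i,x_j)+g(k_{ij})\}, \tag{2}$$

where $\sigma$ runs over the structures on $x$ and $\max\varnothing=-\infty$. Put

$$F_n=F(Y_1\cdots Y_n),\qquad M_n=\max_{1\le i\le j\le n}F(Y_i\cdots Y_j).$$

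On a single stem without skips, the sum in (2) is the score used in [4].

## 2. Results

By superadditivity, the limits

$$\gamma=\lim_n\frac1n\mathbb EF_n,\qquad \Lambda(\theta)=\lim_n\frac1n\log\mathbb Ee^{\theta F_n}\quad(\theta\ge0)$$

exist. If $\gamma>0$, then $M_n$ grows linearly. We assume throughout that we are in the *logarithmic phase* $\gamma<0$. Then $\Lambda$ has a unique positive zero $\theta^*$, as shown in Section 3.

The first theorem is a preliminary and needs only a blocking argument.

**Theorem 2.1.** *There is a nonincreasing function $p(u)=K(u)e^{-\theta^*u}$, with $\log K(u)=o(u)$, such that*

$$\sup_n\big|\mathbb P(M_n\le u)-\exp(-np(u))\big|\to0\qquad(u\to\infty). \tag{3}$$

A pair and its loop together spell a word $z$, which we call a *block*. Its score is $s(z)=f(z_1,z_{|z|})+g(|z|-2)$. We need one of two nondegeneracy conditions.

**(A)** $f(b,\bar b)=f(\bar b,b)>0$ for each letter $b$, all blocks other than the words $b\bar b$ have negative score, and $g(k)/k$ has a limit in $[-\infty,0]$.

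**(B)** The value of $\theta^*$ can be changed by lowering the negative values of $f$.

Our main result is the following.

**Theorem 2.2.** *Assume* (A) *or* (B). *Then $K(u+d)/K(u)\to1$ for some $d>0$. Moreover, there are constants $b_n\sim(\log n)/\theta^*$ with the following properties.*

(i) *If every ratio of a positive to a negative block score is irrational, then $K(u+x)/K(u)\to1$ for all real $x$, and*

$$\mathbb P(M_n-b_n\le x)\to\exp(-e^{-\theta^*x}),\qquad x\in\mathbb R. \tag{4}$$

(ii) *If $f$ and $g$ are integer valued and $\max f=1$, then $K(u+1)/K(u)\to1$, and*

$$\sup_{u\in\mathbb Z}\big|\mathbb P(M_n\le u)-\exp(-e^{-\theta^*(u-b_n)})\big|\to0.$$

**Remark 2.3.** Condition (B) says that mismatch penalties affect the first-order growth of $M_n$. It permits wobble pairs and requires no regularity of $g$. Condition (A) can be checked by inspection.

**Example 2.4.** Let $f=1$ on Watson–Crick pairs and $f=-\mu<0$ otherwise. For $k\ge1$ let

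$$g(k)=-\Delta-\delta k-\alpha\log k,\qquad \Delta,\alpha\ge0,\quad\delta>0,\quad\Delta+\delta>1.$$

Then (A) holds. So (4) holds for all such parameters in the logarithmic phase outside countably many hyperplanes, however close they are to the transition. Part (ii) covers integer parameters with $\alpha=0$.

The logarithmic phase is not empty. Regard $\bar b$ as the inverse of $b$ in the free group of rank two. A random word of length $n$ equals the identity with exponentially small probability. By a union bound there is $\varepsilon>0$ such that, with high probability, every structure leaves $\varepsilon n$ letters outside Watson–Crick pairs. Hence $\gamma<0$ when $\mu$ and $\delta$ are large.

As in [4], the score (2) allows arbitrarily short hairpins. Section 4 treats a minimal hairpin length.

## 3. Proofs

Until the end of the proof of Proposition 3.2 we use only $\gamma<0$ and the following properties. Here $n_0\ge2$ and $C\ge1$ are constants.

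- **(F1)** $F(AzB)\ge F(AB)+F(z)$ for all nonempty words $A,B,z$.
- **(F2)** $F(x)=-\infty$ if $|x|<n_0$. Otherwise $F(x)$ is finite, is at most $C|x|$, and changes by at most $C$ when one letter is changed.
- **(F3)** $F(z_0)>0$ for some word $z_0$.

For (2) these hold with $n_0=2$, since inserting one structure into another leaves all loops unchanged.

By (F1), $F_{m+n}$ dominates the sum of independent copies of $F_m$ and $F_n$. The limits defining $\gamma$ and $\Lambda$ therefore exist and are suprema. The bounded differences inequality gives $\Lambda(\theta)\le\gamma\theta+C^2\theta^2/8$, and (F3) gives $\Lambda(\theta)>0$ for large $\theta$. By convexity the positive zero is unique.

From now on we write $\theta$ for $\theta^*$, and we fix $\theta_1\in(0,\theta)$, so that $\Lambda(\theta_1)<0$. The *weight* of a word is

$$W(x)=\pi(x)e^{\theta F(x)},$$

and the weight of a set of words is the sum of their weights. We have

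$$Z_n:=\sum_{|x|=n}W(x)\le1,\qquad Z_n=e^{-o(n)}. \tag{5}$$

For any set $E$ of words of length $n$,

$$\mathbb P(Y_1\cdots Y_n\in E,\ F_n>u)\le e^{-\theta u}W(E). \tag{6}$$

Put $q_N(u)=\mathbb P(M_N>u)$. The letter $c$ denotes positive constants.

**Lemma 3.1.** *There is $r$ such that $\sum_{k>ru}\mathbb P(F_k>u)\le e^{-(\theta+1)u}$ for large $u$. Moreover, $q_N(u)=e^{-\theta u+o(u)}$ uniformly for $u^2/2\le N\le2u^2$.*

*Proof.* The first claim follows from $\mathbb P(F_k>0)\le e^{k\Lambda(\theta_1)}$. By (6), $q_N(u)\le N^2e^{-\theta u}$.

For the lower bound, take $\theta_2>\theta$ and choose $L$ with $\mathbb Ee^{\theta_2F_L}>1$. The random walk with steps distributed as $F_L$ has negative drift and a Cramér exponent below $\theta_2$. By Cramér's theorem, for large $u$ it exceeds $u$ at a suitable fixed time $j=O(u)$ with probability at least $e^{-\theta_2u}$. Its position at that time is dominated by $F_{jL}$. ∎

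*Proof of Theorem 2.1.* Let $u^2/2\le N\le2u^2$ and $D=\lceil ru\rceil$. Cut $[1,n]$ into consecutive windows of length $N$. A segment of length at most $D$ lies either in one window or within distance $D$ of a cut. Therefore

$$(1-q_N)^{\lceil n/N\rceil}-\frac nNq_{2D}-ne^{-(\theta+1)u}\le\mathbb P(M_n\le u)\le(1-q_N)^{\lfloor n/N\rfloor}.$$

By Lemma 3.1, $q_N\to0$ and $Ne^{-(\theta+1)u}=o(q_N)$. Also $q_{2D}=o(q_N)$, because $1-q_N\le(1-q_{2D})^{\lfloor N/(2D)\rfloor}$. This proves (3) with $q_N/N$ in place of $p$.

Now let $1/p(u)$ be the least $n$ with $\mathbb P(M_n\le u)\le e^{-1}$. Then $p$ is nonincreasing, and

$$p(u)\sim q_N(u)/N\quad\text{uniformly for }u^2/2\le N\le2u^2. \tag{7}$$

The theorem follows. ∎

We turn to the ratio limit. A *rule* with *gain* $t\in\mathbb R$ is a triple $(y,y',t)$, where the words may be empty, such that

$$F(Ay'B)\ge F(AyB)+t\qquad\text{whenever }|A|,|B|\ge n_0.$$

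Its *rate* is $\rho=e^{\theta t}\pi(y')/\pi(y)$, so that $W(Ay'B)\ge\rho W(AyB)$. For any words $A,B$, the triple $(AyB,Ay'B,t)$ is again a rule with the same rate. We call it an *extension* of $(y,y',t)$.

A *derivation* of $y$ is a sequence of rules $(y_{i-1},y_i,t_i)$, $1\le i\le k$, with $y_0=\varnothing$, $y_k=y$ and $\sum_it_i\ge F(y)$. The product of its rates is at least $W(y)$.

A rule is *essential* if, for some $c>0$,

$$\limsup_{L\to\infty}L^{-1}\log W(\mathcal Y_L)=0, \tag{8}$$

where $\mathcal Y_L$ is the set of words of length $L$ that have a derivation in which at least $cL$ steps extend the rule.

**Proposition 3.2.** *If an essential rule has gain $t$, then*

$$\liminf_{u\to\infty}\frac{p(u+t)}{p(u)}\ge e^{-\theta t}. \tag{9}$$

The proof takes three lemmas. Let $N_y(x)$ count the *occurrences* of $y$ in $x$, meaning the factorizations $x=AyB$ with $|A|,|B|\ge n_0$. In particular, $N_\varnothing(x)=|x|+O(1)$. Write $x_J$ for the restriction of $x$ to an interval $J$.

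**Lemma 3.3.** *Let $(y,y',t)$ be a rule of rate $\rho$, and let $\eta>0$. There is $c>0$ such that, for all large $n$ and all intervals $J\subset[1,n]$,*

$$W\{x:|x|=n,\ N_{y'}(x_J)<\rho N_y(x_J)-\eta n\}\le e^{-cn}.$$

*Proof.* Let $E_a$ be the part of this set where $N_y(x_J)=a$. We may assume $\eta n/\rho<a\le n$.

For $x\in E_a$, choose an ordered list of $k$ occurrences of $y$ in $x_J$, any two separated by at least one letter, and replace each by $y'$. For a constant $b$ depending only on the rule, and provided $bk<a$, there are at least $(a-bk)^k$ lists, and the image of $J$ contains at most $\rho a-\eta n+bk$ occurrences of $y'$.

The new word has weight at least $\rho^kW(x)$. Its length and the image of $J$ do not depend on $x$ or on the list. Together with the list of new occurrences, it determines both $x$ and the old list. Hence (5) gives

$$W(E_a)\le\left(\frac{\rho a-\eta n+bk}{\rho(a-bk)}\right)^k.$$

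Take $k=\lfloor\eta n/(2b(1+\rho))\rfloor$. The fraction is then at most $1-\eta/(2\rho)$. Sum over $a$. ∎

Let $\mathcal R$ be a finite set of rules and let $0<\eta<1/C$. Call $x$ *balanced* if

$$N_{y'}(x)\ge\rho N_y(x)-\eta|x|$$

for each rule $(y,y',t)\in\mathcal R$, where $\rho$ is its rate.

An interval $I$ in a word $w$ is *$u$-high* if $F(w_I)>u$. Call $w$ *$u$-regular* if $w_I$ is balanced for every $u$-high $I$, and corresponding endpoints of any two $u$-high intervals differ by at most $\eta u$.

**Lemma 3.4.** *There is $c>0$ such that, for large $u$ and $N\le2u^2$, the word $Y_1\cdots Y_N$ fails to be $u$-regular with probability at most $e^{-(\theta+c)u}$.*

*Proof.* By (F2) and Lemma 3.1, we may assume that all high intervals have length between $u/C$ and $ru$. Union bounds over intervals cost only powers of $u$. The balance requirement therefore follows from (6) and Lemma 3.3.

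The rule $(\varnothing,z_0,F(z_0))$ has rate $\rho_0>\pi(z_0)$. Put $m=\lfloor\eta u\rfloor$. Call an interval of length $m$ *rich* if it has at least $m(\rho_0+\pi(z_0))/2$ occurrences of $z_0$. Outside an event of probability $e^{-(\theta+c)u}$, two things hold.

First, every interval of length $m$ inside a high interval is rich. This follows from (6) and Lemma 3.3, applied with a sufficiently small tolerance.

Second, no rich interval is disjoint from a high interval. Indeed, a given interval is rich with probability at most $e^{-cm}$, and disjoint intervals are independent.

If corresponding endpoints of two high intervals differed by more than $\eta u$, one of them would contain an interval of length $m$ disjoint from the other. This is now impossible. ∎

The next lemma is the central step. Balance gives lower bounds on pattern frequencies, and we convert them into a nearly matching upper bound.

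**Lemma 3.5.** *Fix an essential rule of rate $\rho$, and let $\varepsilon>0$. There are finitely many extensions $(y_j,y_j',t)$ of it, a probability vector $(a_j)$, and $\beta>0$ with the following property. For suitable $\mathcal R$ and all small $\eta$, every sufficiently long balanced word $x$ satisfies*

$$U'(x)\le(1+\varepsilon)\rho\,U(x)-\beta|x|, \tag{10}$$

*where $U=\sum_ja_jN_{y_j}$ and $U'=\sum_ja_jN_{y_j'}$.*

*Proof.* By (8), choose $L$ with $(1+\varepsilon)^{cL}W(\mathcal Y_L)>1$. For each word of $\mathcal Y_L$, fix a derivation as in the definition of that set. Let $\mathcal R$ consist of all steps of these derivations, and let $V$ consist of all words appearing in them. Let $(y_j,y_j',t)$ list the steps that extend the given rule.

Let $\mathcal K$ be the compact convex set of $\nu\in[0,1]^V$ satisfying

$$\nu(\varnothing)=1,\qquad\sum_{y\in\mathcal Y_L}\nu(y)\le1,\qquad\nu(y')\ge\rho'\nu(y),$$

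the last for each rule $(y,y',t')\in\mathcal R$ with rate $\rho'$. As $|x|\to\infty$ and $\eta\to0$, every limit point of the frequency vectors $(N_y(x)/|x|)_{y\in V}$ of balanced words lies in $\mathcal K$. If $\mathcal K$ is empty, the assertion is vacuous, so assume that it is not.

No $\nu\in\mathcal K$ satisfies $\nu(y_j')\ge(1+\varepsilon)\rho\nu(y_j)$ for every $j$. Otherwise, multiplying along the derivations would give

$$\nu(y)\ge(1+\varepsilon)^{cL}W(y),\qquad y\in\mathcal Y_L,$$

and these numbers would sum to more than one. Thus

$$\max_{\nu\in\mathcal K}\min_j\{\nu(y_j')-(1+\varepsilon)\rho\nu(y_j)\}=-2\beta<0.$$

By the minimax theorem there is a probability vector $(a_j)$ with

$$\sum_ja_j\{\nu(y_j')-(1+\varepsilon)\rho\nu(y_j)\}\le-2\beta\qquad\text{for all }\nu\in\mathcal K.$$

Compactness gives (10). ∎

*Proof of Proposition 3.2.* Let the rule be $(z,z',t)$, of rate $\rho$. Fix $\varepsilon>0$ and apply Lemma 3.5, with $\eta$ so small that

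$$3\eta\{1+(1+\varepsilon)\rho\}\le\beta/C. \tag{11}$$

Put $N=\lceil u^2\rceil$, $N'=N+|z'|-|z|$ and $v=u+t$.

For each $u$-regular word $w$ of length $N$ that has a $u$-high interval, choose one such interval $I$. For each $j$ and each occurrence of $y_j$ in $w_I$, replace that occurrence by $y_j'$ to obtain a word $w'$, and send the mass

$$\pi(w)\,a_j/U(w_I)$$

to $w'$. By (10), $U(w_I)\ge1$ for large $u$. The total mass sent by $w$ is $\pi(w)$. The image of $I$ is $v$-high in $w'$, and $\pi(w)=e^{\theta t}\pi(w')/\rho$. The word $w$ is determined by $w'$, $j$ and the new occurrence.

Suppose that a recipient $w'$ is $v$-regular. Fix one of its $v$-high intervals $I_0$, and put $x=w'_{I_0}$. For every sender, the endpoints of the image of $I$ lie within $\eta v$ of those of $I_0$. Hence, for large $u$, every sender has $U(w_I)\ge U(x)-3\eta v$, and the coefficients $a_j$ of all incoming transfers sum to at most $U'(x)+3\eta v$. Since $|x|\ge v/C$, (10) and (11) show that $w'$ receives at most

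$$\frac{e^{\theta t}\pi(w')}{\rho}\cdot\frac{U'(x)+3\eta v}{U(x)-3\eta v}\le(1+\varepsilon)e^{\theta t}\pi(w').$$

Any other recipient receives $O(N\pi(w'))$. Lemma 3.4, applied at levels $u$ and $v$, now gives

$$q_N(u)\le(1+\varepsilon)e^{\theta t}q_{N'}(u+t)+O(Ne^{-(\theta+c)u}).$$

The error is $o(q_N(u))$ by Lemma 3.1. Apply (7) and let $\varepsilon\to0$. ∎

We return to the score (2). Every block $z$ gives a rule $(\varnothing,z,s(z))$, and we call $z$ essential if this rule is. Fix an optimal structure for every word. Inserting its blocks one at a time, parents before children, is a derivation. It remains to find essential blocks of both signs.

**Lemma 3.6.** *Some block of positive score is essential. Under* (B), *so is some block of negative score.*

*Proof.* Since $\min f+g(k)\le\mathbb EF_{k+2}\le\gamma(k+2)$, only finitely many blocks have positive score. For small $c$, the words of length $L$ with $F\le cL$ have weight at most

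$$e^{L\Lambda(\theta_1)+(\theta-\theta_1)cL},$$

which is exponentially small. Every other word uses at least $cL/\max f$ positive blocks. By (5) and the pigeonhole principle, one of these blocks is essential.

Suppose that no negative block is essential. A structure of length $L$ has at most $\eta L/2$ blocks longer than $2/\eta$, and there are finitely many shorter blocks. Consequently, for every $\eta>0$,

$$W\{x:|x|=L,\ x\text{ uses at most }\eta L\text{ negative blocks}\}=e^{-o(L)}. \tag{12}$$

Lowering the negative values of $f$ reduces the scores of these words by $O(\eta L)$. As $\eta$ is arbitrary, $\Lambda(\theta)$ remains zero, so (B) fails. ∎

**Lemma 3.7.** *Under* (A), *some block of negative score is essential.*

*Proof.* Put $\delta=-\lim g(k)/k\in(0,\infty]$. Put $v(b)=f(b,\bar b)/2$ and extend $v$ additively to words. Let $[y]$ be the reduced word obtained from $y$ by repeatedly cancelling factors $b\bar b$. For reduced $h$, define

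$$G_\lambda(h)=\sum_{[y]=h}\lambda^{|y|}\pi(y)e^{\theta v(y)}.$$

Up to a rescaling of $\lambda$, this is the Green function of a nearest neighbour random walk on the free group of rank two, with all four step probabilities positive. For such a walk the return probability at time $2n$ is asymptotic to $cR^{-2n}n^{-3/2}$ for some $c,R>0$; see Gerl and Woess [2]. If $\lambda_0$ is the radius of convergence of $G_\lambda(\varnothing)$, it follows that

$$G_{\lambda_0}(\varnothing)<\infty,\qquad\sum_hG_{\lambda_0}(h)G_{\lambda_0}(\bar h)=\infty, \tag{13}$$

because the second sum counts each closed walk of length $k$ exactly $k+1$ times. Decomposing at first passage times gives

$$G_\lambda(h)=G_\lambda(\varnothing)\Phi_\lambda(h),\qquad\Phi_\lambda(h)=\prod_i\Phi_\lambda(h_i).$$

The letter weights $\Phi_\lambda(b)$ are positive, finite and continuous on $(0,\lambda_0]$.

We also use the following consequence of the Perron–Frobenius theorem. For positive letter weights, the total product weight of the reduced words of length $k$ has order $\chi^k$, where $\chi$ is continuous in the weights. After normalization, the weights of these words are within constant factors of the law of a stationary, irreducible, aperiodic Markov chain in which each letter has three possible successors.

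The cancelled letters of $y$ can be matched in noncrossing Watson–Crick pairs that enclose no surviving letter. So if $[y]=h$, then $F(\mathtt ay\mathtt a)\ge v(y)-v(h)+F(\mathtt ah\mathtt a)$. By (5),

$$\sum_hG_\lambda(h)e^{\theta\{F(\mathtt ah\mathtt a)-v(h)\}}<\infty\qquad\text{for all }\lambda<1. \tag{14}$$

In particular, $\lambda_0\ge1$.

*Step 1: $\lambda_0>1$.* Suppose that $\lambda_0=1$. By (13), the letter weights $\Phi_1(b)\Phi_1(\bar b)$ have $\chi\ge1$. Consider the reduced words

$$x\,\mathtt{aa}\,\bar x\,\mathtt{aa},\qquad T\le|x|\le2T,$$

where $x$ is reduced and begins and ends with $\mathtt c$. For large $T$, their total $\Phi_1$-weight is at least $cT$.

Discard each word that has another of these words as a proper prefix. Suppose that the word has $|x|=k$ and the prefix corresponds to length $k'<k$. For $i\le k'$, the letter $x_i$ is then the complement of the letter at position $2k'+3-i$. That letter is a later letter of $x$, or $\mathtt a$, or the complement of $x_{i+2(k-k')}$. So $x$ is determined by its last $k-k'$ letters. The discarded fraction of the weight is therefore $O(e^{-cT})$.

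The remaining set $\mathcal C$ is prefix free and has weight at least $cT$. Concatenations of its words are reduced and have unique factorizations. If $h$ is a concatenation of $j$ of them, pair each $x$ with $\bar x$ and pair the two letters of each displayed $\mathtt{aa}$. This gives $F(\mathtt ah\mathtt a)\ge v(h)-C'(j+1)$, with $C'$ independent of $T$. Choose $T$, and then $\lambda<1$, such that $\sum_{h\in\mathcal C}\Phi_\lambda(h)>e^{\theta C'}$. The sum in (14) diverges, a contradiction.

*Step 2: for some $\lambda>1$ and $0\le d<\delta$,*

$$S:=\sum_hG_\lambda(h)e^{-\theta\{v(h)+d|h|\}}<\infty. \tag{15}$$

Let $\chi(\lambda,d)$ correspond to the letter weights $\Phi_\lambda(b)e^{-\theta(v(b)+d)}$. We need $\chi(\lambda,d)<1$ with $1<\lambda<\lambda_0$. If $\delta=\infty$, take $d$ large. Otherwise it suffices, by continuity, to show that $\chi(1,\delta)<1$.

Suppose that $\chi(1,\delta)\ge1$. Choose $m$ with $mf(\mathtt c,\mathtt g)+f(\mathtt a,\mathtt a)\ge0$. By the ergodic theorem, for large $k$ at least half of the product weight at length $k$ is carried by reduced words $h$ with $ck$ disjoint copies of $\mathtt c^m\mathtt{aa}\mathtt g^m$. Fold these copies into stems and leave all other letters of $h$ in one loop. Then

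$$F(\mathtt ah\mathtt a)\ge-\delta k+\delta ck-o(k).$$

Again (14) fails for $\lambda$ close to one. This proves (15).

*Step 3.* Suppose that no negative block is essential, so that (12) holds. In a structure counted there, mark the outer pair and the pairs of all negative blocks. The marked pairs can be placed in at most $e^{\epsilon(\eta)L}$ ways for large $L$, where $\epsilon(\eta)\to0$ as $\eta\to0$.

Assign each remaining position to the innermost marked pair enclosing it. The positions assigned to one marked pair spell a word $y$. Its unpaired letters are obtained from $y$ by cancellations, so they contain $[y]$ as a subsequence. Since $g(k)\le-dk+O(1)$, this part of the structure, including its marked pair, scores at most

$$v(y)-v([y])-d\,|[y]|+O(1).$$

Summing over the letters of each part and using (15), we bound the weight in (12) by

$$e^{\epsilon(\eta)L}\lambda^{-L}(C''S)^{\eta L+1},$$

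with $C''\ge1$ independent of $\eta$. For small $\eta$ this is exponentially small, contradicting (12). ∎

*Proof of Theorem 2.2.* The set $\mathcal T$ of all $t$ satisfying (9) is closed under addition. By Proposition 3.2 and Lemmas 3.6 and 3.7, it contains block scores $t_+>0>t_-$.

If $t_+/t_-$ is rational, then $\mathcal T$ contains the group generated by $t_+$ and $t_-$. In case (ii) this group is $\mathbb Z$, since $t_+=1$. If $t_+/t_-$ is irrational, then $\mathcal T$ is dense, and monotonicity of $p$ gives $\mathcal T=\mathbb R$. Whenever both $x$ and $-x$ belong to $\mathcal T$, we have $p(u+x)/p(u)\to e^{-\theta x}$. This proves the assertions about $K$.

For large $n$, let $u_n$ be the least integer with $np(u_n)\le1$, and put

$$b_n=u_n+\theta^{-1}\log(np(u_n)). \tag{16}$$

By Theorem 2.1, $u_n\sim(\log n)/\theta$. In cases (i) and (ii), the ratio limit gives $b_n-u_n=O(1)$ and

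$$np(u)\sim e^{-\theta(u-b_n)}$$

uniformly for bounded $u-u_n$, with $u$ an integer in case (ii). Substitute this in (3). Monotonicity in $u$ handles the remaining values. ∎

## 4. An application to structural biology

A real hairpin has at least three unpaired letters, and closing it costs energy. We therefore consider a local version of the Nussinov–Jacobson score [9].

Let $f=1$ on Watson–Crick pairs and, optionally, on $\mathtt{gu}$ and $\mathtt{ug}$. Let $f=-\mu\le0$ otherwise. Admit only structures in which every hairpin loop has at least $\ell\ge1$ letters. Redefine $F$ as the maximum of

$$\sum_{(i,j)\in\sigma}f(x_i,x_j)-\delta\,\#\{\text{unpaired letters}\}-\Delta H(\sigma),$$

where $\delta>0$, $\Delta\ge0$, and $H(\sigma)$ is the number of hairpins. Properties (F1)–(F3) hold with $n_0=\ell+2$. So Theorem 2.1 and Proposition 3.2 apply whenever $\gamma<0$.

**Theorem 4.1.** *Suppose that $\gamma<0$, that $\mu$ and $\Delta$ are rational, and that $\delta$ is irrational. With $b_n$ as in* (16), *the limit* (4) *holds as $n\to\infty$ along a set $\mathcal N$ of logarithmic density one, that is, $\sum_{n\in\mathcal N,\,n\le m}1/n\sim\log m$.*

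Removing a block can now make a structure inadmissible, so we need other rules.

**Lemma 4.2.** *For each letter $b$ and each word $z$ with $|z|\ge n_0$, the following are rules:*

$$(\varnothing,b,-\delta),\qquad(\bar b,\varnothing,-1-\delta),\qquad(\varnothing,z,F(z)),\qquad(\bar z,\varnothing,F(z)-|z|).$$

*Proof.* The first and third are immediate. For the second, delete the letter and leave its partner, if any, unpaired. If the letter was unpaired and its hairpin becomes too short, dissolve the closing pair. The loss is at most $1+\delta$, and the number of hairpins does not increase.

For the fourth, take structures $\sigma$ on $A\bar zB$ and $\tau$ on $z$. Draw the pairs of $\sigma$ as semicircles above a line. Identify each position of $z$ with the complementary position of $\bar z$, and draw $\tau$ below the line. The resulting graph consists of paths and cycles. Let $\xi$ be the pairing on $AB$ formed by the endpoints of the paths that join two distinct positions of $AB$. It contains the outer pair. Call a path *internal* if both of its ends lie in $\bar z$, isolated vertices of $\bar z$ included. Let $d$ be the number of internal paths.

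Give a pair the value $f+2\delta$, which is at most $m=1+2\delta$, and write $\|\cdot\|$ for total value. One checks that $f(x,b)=f(\bar b,y)=1$ implies $f(x,y)=1$. So a path defining a pair of $\xi$, with $j$ vertices in $\bar z$, has value at most $jm$ plus the value of that pair. Any other component with $j$ vertices in $\bar z$ has at most $j$ arcs, and an internal path has $j-1$. Hence

$$\|\sigma\|+\|\tau\|\le\|\xi\|+m|z|-md. \tag{17}$$

Close the path of a pair $(i,j)\in\xi$ by a lower semicircle from $i$ to $j$. This semicircle meets no arc of $\tau$. We obtain a Jordan curve whose interior $D$ contains exactly those positions of $AB$ strictly between $i$ and $j$. No other path crosses the curve, so $\xi$ is noncrossing. The domains belonging to different hairpins of $\xi$ are disjoint.

Suppose that $(i,j)$ closes a hairpin of $\xi$ with $k$ letters. The line cuts $D$ into at least two pieces, and their adjacency graph is a tree. A leaf of this tree is a half-disc bounded by a single arc. There are at least two leaves, so one is bounded by an arc of $\sigma$ or $\tau$. Thus $D$ contains a hairpin loop of $\sigma$ or $\tau$. In particular,

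$$H(\xi)\le H(\sigma)+H(\tau). \tag{18}$$

Each of the at least $\ell$ letters of this loop is an end of a path inside $D$, possibly a single vertex. That path either ends at one of the $k$ letters or is internal. Therefore $k+2d_D\ge\ell$, where $d_D$ counts the internal paths in $D$.

Pad each hairpin of $\xi$ with $2d_D$ dummy letters, which makes the structure admissible. Remove the dummies two at a time. Whenever a hairpin becomes too short, dissolve its closing pair. This restores admissibility, loses at most $m$ in value, and does not increase the number of hairpins. The outer pair survives because $|AB|\ge\ell+2$. We conclude that

$$F(AB)\ge\|\xi\|-md-\delta|AB|-\Delta H(\xi).$$

For optimal $\sigma$ and $\tau$, (17) and (18) now give $F(AB)\ge F(A\bar zB)+F(z)-|z|$. ∎

Again fix an optimal structure for each word.

**Lemma 4.3.** *For some $\eta>0$, the words of length $L$ with at most $\eta L$ unpaired letters have exponentially small weight.*

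*Proof.* In dot-bracket notation such a structure has at most $3\eta L$ runs, since $\ell\ge1$. So there are at most $e^{\epsilon(\eta)L}$ such structures for large $L$, with $\epsilon(\eta)\to0$.

Put $\varphi=\mathbb Ee^{\theta f(Y_1,Y_2)}$. Applying (5) to single stems gives $\varphi\le1$. A fixed structure with $k$ pairs contributes weight at most $\varphi^k$, which proves the lemma if $\varphi<1$.

If $\varphi=1$, then $Q(a,b)=\pi(a)\pi(b)e^{\theta f(a,b)}$ is a symmetric probability law. It is not a product law, so $Q(a,b)>Q_1(a)Q_1(b)$ for some $a,b$, where $Q_1$ is its marginal. For $z=a^{m+\ell}b^m$ with $m$ large,

$$W(z)\ge cQ(a,b)^m>3\beta,\qquad\beta:=Q_1(a)^{m+\ell}Q_1(b)^m.$$

By Lemma 3.3, the words with $N_z<2\beta L$ have exponentially small weight.

For a fixed structure as above, the weight is dominated by the law under which pairs have distribution $Q$ and unpaired letters have distribution $\pi$, all independently. The letters within one run of brackets are then i.i.d. with law $Q_1$. So the mean of $N_z$ is at most $\beta L+O(\eta|z|L)$. By the bounded differences inequality, $N_z\ge2\beta L$ has probability at most $e^{-cL}$, with $c$ independent of small $\eta$. Sum over the structures. ∎

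*Proof of Theorem 4.1.* We first find two essential rules whose gains have irrational ratio. Call an unpaired letter *spare* unless it is among the last $\ell$ letters of a hairpin loop. By (5) and Lemma 4.3, one of the following cases holds on a set of weight $e^{-o(L)}$, along a sequence of lengths $L$.

*Case 1: there are $cL$ spare letters equal to a fixed letter $b$.* Deleting them increases the score by at least $\delta$ each. Starting from the shortened word, which is reached from $\varnothing$ by the third rule of Lemma 4.2, we obtain a derivation by reinserting them. So $(\varnothing,b,-\delta)$ is essential.

Alternatively, insert a partner $\bar b$ for each of these letters in turn. Put it on the far side of a child of the same loop or, in a hairpin, just after the $\ell$ reserved letters. Each insertion increases the score by $1+\delta$. Starting from the lengthened word shows that $(\bar b,\varnothing,-1-\delta)$ is essential. The two gains have irrational ratio.

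*Case 2: there are $cL$ hairpins.* From each hairpin, move outwards until reaching a pair whose parent has several children. These pairs span disjoint intervals, which we call branches. At least half of them have length at most $2/c$. Hence we may assume that a fixed word $z$ is spelled by $c'L$ branches. Keeping at least half of these, we may also assume that each parent has a child that is not selected.

Deleting a selected branch loses at most $F(z)$. Alternatively, insert $\bar z$ on the far side of an unselected sibling and pair it letter by letter with $z$. This gains at least $|z|-F(z)$, and it can be done for all selected branches in turn. As in Case 1, the last two rules of Lemma 4.2 are essential. Now $F(z)$ is a rational number minus $k\delta$ with $k\ge\ell$, so it is irrational. Hence so is $(F(z)-|z|)/F(z)$.

Put $\psi=\log K$. For each of the two gains $t$, Proposition 3.2 gives $\psi(u+t)-\psi(u)\ge-o(1)$. The integral of this difference up to $U$ telescopes and is $o(U)$, since $\psi(u)=o(u)$. Thus

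$$\int_{|t|}^U|\psi(u+t)-\psi(u)|\,du=o(U).$$

The set of $t$ with this property is a group, and so it is dense. Fix $0<\varepsilon<\theta$ and $X\ge1$. Use a fine finite net of such $t$, and use the monotonicity of $p$ between its points. It follows that, for all integers $j$ outside a set of density zero, $\psi$ oscillates by at most $\varepsilon$ on $[j-X,j+X]$. Call these $j$ good.

We have $u_n=j$ exactly when $1/p(j-1)<n\le1/p(j)$. For good $j$, these $n$ contribute at least $\theta-\varepsilon-o(1)$ to $\sum1/n$. Since $\log(1/p(j))\sim\theta j$, the integers $n$ with $u_n$ good have lower logarithmic density at least $1-\varepsilon/\theta$. For these $n$ we have $|b_n-u_n|\le2$ and

$$|\log(np(u))+\theta(u-b_n)|\le\varepsilon\qquad\text{for }|u-u_n|\le X.$$

Apply (3), and let $\varepsilon\to0$ and $X\to\infty$. The Kolmogorov distance between the two sides of (4) exceeds any given positive number only on a set of logarithmic density zero. A diagonal argument produces $\mathcal N$. ∎

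## 5. A final remark

Theorem 2.2 identifies the shape and the scale of the limit law, and it shows that the factor $K$ in (1) is asymptotically constant over the range in which $M_n$ fluctuates. It does not determine the order of $K(u)$ as $u\to\infty$. The location $b_n$ is therefore explicit only to first order.

In Theorem 4.1, the exceptional lengths arise because both essential gains may be negative. One essential rule with positive gain would remove them, by the proof of Theorem 2.2. We have not shown that such a rule always exists.

Our proofs rely on the exact insertion inequality (F1). They do not cover scores that forbid branching, such as the single stems with skips displayed at the end of [4], or general stacking energies.
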